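\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\T}{\mathscr T}
\newcommand{\HH}{\mathscr H}
\newcommand{\N}{\mathbb N}
\newcommand{\B}{\mathbb B^d}
\newcommand{\Sp}{\partial\mathbb B^d}
\newcommand{\dep}{\mathsf d}
\newcommand{\g}{\mathsf g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\K}{\mathcal K}
\DeclareMathOperator{\card}{card}

\title[Submodules of Drury-Arveson-type Hilbert modules]{Classification of submodules of Drury-Arveson-type Hilbert modules associated with directed trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

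\begin{document}

\begin{abstract}
Let $\T$ be a directed Cartesian product of $d$ locally finite, leafless, rooted directed trees, and let $\HH_a$, $a>0$, be the Hilbert module on the unit ball of $\mathbb C^d$ with kernel $(1-\langle z,w\rangle)^{-a}$. Every submodule $M$ of $\HH_a$ determines a submodule $M(\T)$ of the Drury-Arveson-type module of $\T$. We classify the modules $M(\T)$ up to isomorphism for all real $a>0$ with $(a,d)\ne(1,1)$, with no condition on $M\neq\{0\}$ or on the branching index. The complete invariants are the sizes of the generations of the trees and the isomorphism class of $M$. The latter determines $M$ unless $a=d$. For $d\ge2$, the generation sizes are even quasi-similarity invariants, provided that $a\le d$ or that $M$ is generated by polynomials. This solves a problem of Chavan, Pradhan and Trivedi. The range $a\le d$ is optimal: for each $a>d$ there is an $M$ for which all the modules $M(\T)$ are quasi-similar. For $d=1$ and $a\neq1$, similarity of the full modules detects exactly the growth type of the tree.
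\end{abstract}

\maketitle

\section{A classification problem for submodules}

Chavan, Pradhan and Trivedi \cite{CPT0,CPT} attached a Hilbert module $\HH_{\mathfrak c_a}(\T)$ over $\mathbb C[z_1,\dots,z_d]$ to a number $a>0$ and a product $\T$ of rooted directed trees $\T_1,\dots,\T_d$. Their classification \cite[Theorem 1.4]{CPT} assumes that $a$ is an integer, that $ad\ne1$, and that the joint branching index is finite. It says that two such modules are isomorphic exactly when corresponding trees have generations of equal size. Its proof uses representing measures, which are constructed there for integer $a$ only. The following question is posed at the end of \cite[Section 3]{CPT}.

\begin{problem}\label{prob}
Fix polynomials $p_1,\dots,p_m$, not all zero. For $j=1,2$, let $\mathscr N^{(j)}$ be the submodule they generate in $\HH_{\mathfrak c_a}(\T^{(j)})$, that is, the closure of $\sum_i p_i\HH_{\mathfrak c_a}(\T^{(j)})$. For which $\T^{(1)},\T^{(2)}$ are $\mathscr N^{(1)}$ and $\mathscr N^{(2)}$ isomorphic?
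\end{problem}

Throughout, submodules are closed, and a \emph{module map} is a bounded operator intertwining the module actions. Two modules are \emph{isomorphic} (resp.\ \emph{similar}) if there is a unitary (resp.\ invertible) module map between them. They are \emph{quasi-similar} if there are injective module maps with dense range in both directions.

Later work concerns the full modules. Gupta, Kumar and Trivedi \cite{GuKT} and Ghara, Kumar and Trivedi \cite{GhKT} characterized unitary equivalence and similarity of operator-valued multishifts with invertible weights in terms of moments. For finite joint branching index, their criteria give one way to treat $\HH_{\mathfrak c_a}(\T)$ with non-integer $a$. For $d=1$, Mandal and Trivedi \cite{MT} extended the unitary classification of \cite{CPT1} to balanced shifts with non-periodic moments. These results rely on the multishift structure, which a general submodule lacks, and the criteria of \cite{GuKT,GhKT} do not address quasi-similarity.

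We solve Problem \ref{prob} for all real $a$ and all locally finite trees. We also allow arbitrary submodules, and we determine the range of $a$ in which the classification always survives passage to quasi-similarity.

\subsection{Multishifts and their submodules}

We write $\N=\{0,1,\dots\}$ and order $\N^d$ coordinatewise, with unit vectors $\epsilon_1,\dots,\epsilon_d$. The open unit ball of $\mathbb C^d$ is $\B$, and $\sigma$ is normalized surface measure on $\Sp$. The homogeneous part of degree $k$ of a holomorphic function $f$ is $f_k$. In $\HH_a$ the monomials are orthogonal, and $\|z^\mu\|_a^2=\mu!/(a)_{|\mu|}$, where $(a)_k=a(a+1)\cdots(a+k-1)$. Thus $\HH_1$ is the Drury-Arveson space, $\HH_d$ is the Hardy space, and
\begin{equation}\label{norm}
\|f\|_a^2=\sum_{k\ge0}\fa_k\|f_k\|_d^2,\qquad \fa_k:=\frac{(d)_k}{(a)_k}\asymp(k+1)^{d-a}.
\end{equation}
For a Hilbert module $M$ and $\beta\in\N^d$, put $M^\beta:=\overline{z^\beta M}$.

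All trees are assumed locally finite, leafless and rooted. Let $\T_l$ have vertex set $V_l$ and $n$th generation $\mathcal G_n(\T_l)$, and put
\[
\g_l(n):=\card\mathcal G_n(\T_l).
\]
The product $\T$ has vertex set $V=V_1\times\dots\times V_d$, and the depth of $v\in V$ is the multiindex formed by the depths of its coordinates. The joint branching index is finite exactly when every $\g_l$ is eventually constant. Define an isometry $W_l$ of $l^2(V_l)$ by
\[
W_le_v=(\card\mathsf{Chi}(v))^{-1/2}\sum_{w\in\mathsf{Chi}(v)}e_w,
\]
where $\mathsf{Chi}(v)$ is the set of children of $v$. Let $W_l$ act on the $l$th factor of $l^2(V)=\bigotimes_l l^2(V_l)$. The Drury-Arveson-type multishift of \cite{CPT} is given by
\[
S_le_v=\sqrt{\frac{\mu_l+1}{|\mu|+a}}\;W_le_v\qquad(v\in V\text{ of depth }\mu).
\]
For finite joint branching index, $\HH_{\mathfrak c_a}(\T)$ is a function model for $l^2(V)$ with this module action. We use the same symbol for this module whatever the branching index.

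Put $E_{l,0}=l^2(\mathcal G_0(\T_l))$ and $E_{l,n}=l^2(\mathcal G_n(\T_l))\ominus W_l\,l^2(\mathcal G_{n-1}(\T_l))$ for $n\geq1$. Choose an orthonormal basis of each $E_{l,n}$, and say that its vectors have depth $n$. List all these vectors, for fixed $l$, in order of nondecreasing depth, and call the list $B_l$. Exactly $\g_l(n)$ members of $B_l$ have depth at most $n$. Let $B$ be the set of tensors $x=x_1\otimes\dots\otimes x_d$ with $x_l\in B_l$, and let $\dep_x\in\N^d$ record the depths of the factors. Then
\begin{equation}\label{count}
\card\{x\in B:\dep_x\le\gamma\}=\prod_{l=1}^d\g_l(\gamma_l),\qquad\gamma\in\N^d.
\end{equation}
In particular, exactly one element of $B$ has depth $0$. The next lemma rearranges the analytic model of \cite{CPT} into a form that needs no finiteness assumption.

\begin{lemma}\label{model}
The module $\HH_{\mathfrak c_a}(\T)$ is isomorphic to $\bigoplus_{x\in B}\HH_a^{\dep_x}$.
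\end{lemma}

\begin{proof}
By induction, $l^2(\mathcal G_n(\T_l))=\bigoplus_{k\le n}W_l^{n-k}E_{l,k}$. Hence the vectors $W^\alpha x$, with $\alpha\in\N^d$ and $x\in B$, form an orthonormal basis of $l^2(V)$. Moreover, $W^\alpha x$ is supported on vertices of depth $\alpha+\dep_x$. The unit vectors $\hat e_\mu=z^\mu/\|z^\mu\|_a$ satisfy $z_l\hat e_\mu=\sqrt{(\mu_l+1)/(|\mu|+a)}\,\hat e_{\mu+\epsilon_l}$. So sending $W^\alpha x$ to $\hat e_{\alpha+\dep_x}$ in the $x$th summand defines a unitary module map.
\end{proof}

For a submodule $M$ of $\HH_a$, we define
\[
M(\T):=\bigoplus_{x\in B}M^{\dep_x}\subseteq\HH_{\mathfrak c_a}(\T).
\]
If $M$ is generated by $p_1,\dots,p_m$, this is the submodule in Problem \ref{prob}. We call $M$ \emph{Hardy-generated} if $M\cap\HH_d$ is dense in $M$. Every submodule is Hardy-generated when $a\le d$. A submodule generated by polynomials is Hardy-generated for every $a$.

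\subsection{Statement of the main results}

Let $\T^{(1)},\T^{(2)}$ be products of $d$ trees. We write $\g^{(1)}=\g^{(2)}$ (resp.\ $\g^{(1)}\ge\g^{(2)}$) if $\g_l^{(1)}(n)=\g_l^{(2)}(n)$ (resp.\ $\ge$) for all $l$ and $n$.

\begin{theorem}\label{iso}
Let $a>0$ be real, with $(a,d)\ne(1,1)$. Let $M_1,M_2$ be nonzero submodules of $\HH_a$. The following are equivalent:
\begin{enumerate}
\item[(i)] $M_1(\T^{(1)})$ and $M_2(\T^{(2)})$ are isomorphic.
\item[(ii)] $\g^{(1)}=\g^{(2)}$, and $M_1$ is isomorphic to $M_2$.
\end{enumerate}
If $a\ne d$, then $M_1$ and $M_2$ are isomorphic only when they are equal. If $a=d$, they are isomorphic exactly when $M_2=\phi M_1$ on $\Sp$ for a unimodular $\phi\in L^\infty(\sigma)$.
\end{theorem}

\begin{theorem}\label{qs}
Let $d\ge2$ and $a>0$. Let $M,M_1,M_2$ be nonzero Hardy-generated submodules of $\HH_a$.
\begin{enumerate}
\item[(i)] There is a module map $M(\T^{(1)})\to M(\T^{(2)})$ with dense range if and only if $\g^{(1)}\ge\g^{(2)}$.
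\item[(ii)] If there are module maps with dense range in both directions between $M_1(\T^{(1)})$ and $M_2(\T^{(2)})$, then $\g^{(1)}=\g^{(2)}$.
\end{enumerate}
\end{theorem}

Thus Theorem \ref{qs} holds for all nonzero submodules when $a\le d$. This is the largest possible range.

\begin{theorem}\label{sharp}
For every $a>d$ there is a nonzero submodule $M$ of $\HH_a$ such that $M(\T)$ is quasi-similar to $M$ for every $\T$, and is similar to $M$ for every $\T$ of finite joint branching index.
\end{theorem}

\begin{remark}
The last two sentences of Theorem \ref{iso} concern scalar modules, and parts of them are known. For Bergman spaces see Richter \cite{Ri} and Putinar \cite{Pu}, and for Hardy spaces see \cite{ACD,CG}. For the Drury-Arveson space with $d\geq2$, Guo, Hu and Xu \cite{GHX} proved that isomorphic submodules are equal if they are nested or if one is generated by polynomials (see also \cite{HS}). We have not found the unrestricted statement in the literature. We obtain it by slicing, from the Dirichlet space rigidity phenomenon of Guo and Zhao \cite{GZ}.
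\end{remark}

Theorems \ref{iso} and \ref{qs} immediately answer Problem \ref{prob}.

\begin{corollary}
Let $a>0$ with $(a,d)\neq(1,1)$. The modules $\mathscr N^{(1)},\mathscr N^{(2)}$ of Problem \ref{prob} are isomorphic if and only if $\g^{(1)}=\g^{(2)}$. If $d\ge2$, this is also equivalent to their similarity, and to their quasi-similarity.
\end{corollary}

In the graded case the generators may differ as well.

\begin{corollary}\label{graded}
Let $d\ge2$ and $a>0$. Let $M_1,M_2\subseteq\HH_a$ be nonzero and generated by homogeneous polynomials. Then $M_1(\T^{(1)})$ and $M_2(\T^{(2)})$ are quasi-similar if and only if $M_1=M_2$ and $\g^{(1)}=\g^{(2)}$.
\end{corollary}

The paper is arranged as follows.
\begin{itemize}
\item Section 2 studies maps between submodules of $\HH_a$. A boundary estimate restricts the lowest order term of such a map. We also prove the rigidity of isometric maps.
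\item Section 3 applies these facts to matrix entries, and proves Theorems \ref{iso} and \ref{qs} and Corollary \ref{graded}.
\item Section 4 constructs the submodule of Theorem \ref{sharp}.
\end{itemize}
An appendix treats similarity of the full modules for $d=1$, where the answer is different.

\section{Module maps between submodules of $\HH_a$}

For standard facts about Hardy spaces on the ball we refer to \cite[Chapter 5]{Ru}.

\subsection{A boundary estimate}

We start from the spherical averages of moments that also occur in \cite{CPT}.

\begin{lemma}\label{boundary}
Let $M\subseteq\HH_a$ be a nonzero Hardy-generated submodule, and let $Y:M\to\HH_a$ be a module map.
\begin{enumerate}
\item[(i)] If $f\in M\cap\HH_d$, then $Yf\in\HH_d$ and $|Yf|\le\|Y\|\,|f|$ a.e.\ on $\Sp$.
\item[(ii)] $g\,Yf=f\,Yg$ for all $f,g\in M$.
\item[(iii)] If $YM\subseteq M$, then $Y$ is multiplication by a bounded holomorphic function.
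\end{enumerate}
\end{lemma}

\begin{proof}
(i) On the sphere, $\sum_{|\alpha|=n}\frac{n!}{\alpha!}|z^\alpha|^2=1$. So \eqref{norm} gives, for $f\in\HH_a$,
\[
\frac1{\fa_n}\sum_{|\alpha|=n}\frac{n!}{\alpha!}\|z^\alpha f\|_a^2=\sum_{k\ge0}\frac{\fa_{n+k}}{\fa_n}\|f_k\|_d^2 .
\]
As $n\to\infty$, the ratio $\fa_{n+k}/\fa_n=\prod_{i<k}\frac{n+i+d}{n+i+a}$ tends to $1$. It increases if $a>d$, and it decreases from $\fa_k$ if $a\le d$. By monotone or dominated convergence, the right side tends to $\|f\|_d^2\in[0,\infty]$. Since $\|z^\alpha Yf\|_a\le\|Y\|\|z^\alpha f\|_a$, we get $\|Yf\|_d\le\|Y\|\|f\|_d$ for $f\in M$.

Now let $f\in M\cap\HH_d$. Replacing $f$ by $qf$ gives
\[
\int|q|^2\big(\|Y\|^2|f|^2-|Yf|^2\big)\,d\sigma\ge0
\]
for polynomials $q$, and hence for their uniform limits. Take for $q$ the normalized Szeg\H o kernel at $w\in\B$. This shows that the Poisson--Szeg\H o integral of $\|Y\|^2|f|^2-|Yf|^2$ is nonnegative. Passing to radial limits proves (i).

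(ii) Let $f,g\in M\cap\HH_d$. Outside one null set, $|Yf-tYg|\le\|Y\||f-tg|$ holds for all $t\in\mathbb Q+i\mathbb Q$, and hence for all $t\in\mathbb C$. At a point where $g\ne0$, take $t=f/g$. At almost every point where $g=0$, we have $Yg=0$. Thus the $H^1$ function $gYf-fYg$ has zero boundary values, and so it vanishes. Density and the continuity of point evaluations give (ii).

(iii) Fix $0\neq g\in M$ and put $\psi=Yg/g$. By (ii), $Yf=\psi f$ for $f\in M$, so $\psi^kg=Y^kg$. Evaluate at a point $w$ with $g(w)\ne0$, take $k$th roots, and let $k\to\infty$. This gives $|\psi(w)|\le\|Y\|$. Riemann's extension theorem completes the proof.
\end{proof}

\subsection{The symbol of a module map}

Localization at a point is a familiar source of rigidity \cite{DPSY}. Here the lowest homogeneous term suffices. For a nonzero submodule $M$, let $\omega=\omega(M)$ be the least order of vanishing at $0$ of an element of $M$, and put
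\[
L(M):=\{f_\omega:f\in M\}.
\]
This space is nonzero and finite dimensional. Multiplication by a rational function that preserves it has an eigenvector. Consequently,
\begin{equation}\label{eigen}
\text{a rational function $r$ with $rL(M)\subseteq L(M)$ is constant.}
\end{equation}
Taylor coefficients are continuous on $\HH_a$, so
\begin{equation}\label{lead}
\omega(M^\beta)=\omega(M)+|\beta|,\qquad L(M^\beta)=z^\beta L(M).
\end{equation}
Hence $\pi_\beta f:=z^{-\beta}f_{\omega+|\beta|}$ defines a continuous surjection $\pi_\beta:M^\beta\to L(M)$. Note also that $M^\beta$ is Hardy-generated whenever $M$ is.

\begin{proposition}\label{symbol}
Let $M,N\subseteq\HH_a$ be nonzero Hardy-generated submodules, and let $Y:M^\beta\to N^\gamma$ be a module map. There is a unique rational function $r_Y$, called the symbol of $Y$, such that
\[
\pi_\gamma(Yf)=r_Y\,\pi_\beta(f),\qquad f\in M^\beta .
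\]
If $d\ge2$, the following also hold.
\begin{enumerate}
\item[(i)] If $N=M$ and $r_Y\ne0$, then $\beta\le\gamma$.
\item[(ii)] If $Z:N^{\gamma'}\to M^{\beta'}$ is a module map and $r_Yr_Z\ne0$, then $\beta+\gamma'\le\gamma+\beta'$.
\end{enumerate}
\end{proposition}

\begin{proof}
In the identity $gYf=fYg$, compare the parts of degree $\omega(M^\beta)+\omega(N^\gamma)$. We obtain $\pi_\beta(g)\pi_\gamma(Yf)=\pi_\beta(f)\pi_\gamma(Yg)$. So $r_Y=\pi_\gamma(Yg)/\pi_\beta(g)$ works, and is forced, for any $g$ with $\pi_\beta g\ne0$.

(i) By \eqref{eigen}, $r_Y$ is a nonzero constant. Since $M^\gamma\subseteq M$, Lemma \ref{boundary}(iii) gives a bounded holomorphic $\psi$ with
\[
Y(z^\beta f)=\psi f,\qquad f\in M.
\]
Taking $f$ with $f_\omega\ne0$ shows that the lowest homogeneous part of $\psi$ is $r_Yz^\gamma$. Next take $0\ne f\in M\cap\HH_d$. Its boundary values are nonzero a.e., so Lemma \ref{boundary}(i) gives $|\psi|\le\|Y\||z^\beta|$ a.e.\ on $\Sp$. For almost every $\zeta\in\Sp$, it follows that
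\[
|r_Y\zeta^\gamma|=\Big|\frac1{2\pi}\int_0^{2\pi}\psi(e^{it}\zeta)e^{-i|\gamma|t}\,dt\Big|\le\|Y\|\,|\zeta^\beta| .
\]
By continuity, $|r_Y\zeta^\gamma|\le\|Y\||\zeta^\beta|$ on the whole sphere. Since $d\ge2$, we can let $\zeta_l\to0$ while the other coordinates stay away from $0$. Hence $\gamma_l\ge\beta_l$ for each $l$.

(ii) The maps $Y$ and $Z$ restrict to module maps
\[
M^{\beta+\gamma'}\longrightarrow N^{\gamma+\gamma'}\longrightarrow M^{\gamma+\beta'}.
\]
The symbols are unchanged, because $\pi_{\beta+\delta}(z^\delta f)=\pi_\beta f$. The composite has symbol $r_Zr_Y\ne0$, so (i) applies.
\end{proof}

\subsection{Isometric module maps}

For $F$ holomorphic on the unit disc, let $\mathcal D(F)=\sum_kk|\hat F(k)|^2$. The following is a cyclic version of the theorem of Guo and Zhao \cite{GZ}. We include a proof.

\begin{lemma}\label{dir}
Suppose that $\mathcal D(F),\mathcal D(G)<\infty$, and that $\|PF\|_{H^2}=\|PG\|_{H^2}$ and $\mathcal D(PF)=\mathcal D(PG)$ for all polynomials $P$. Then $|F|=|G|$ on the disc.
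\end{lemma}

\begin{proof}
We may assume $F\ne0$. The functions $|P|^2$ span a dense subspace of $C(\mathbb T)$, so $|F|=|G|$ a.e.\ on $\mathbb T$. Write $F=\theta_1O$ and $G=\theta_2O$, with $O$ outer and $\theta_1,\theta_2$ inner.

For an inner function $\theta$ and $\lambda\in\mathbb T$, let $|\theta'|(\lambda)$ be the modulus of the Carath\'eodory angular derivative, taken to be $\infty$ if there is none. Carleson's formula \cite{Ca,RS} states that
\[
\mathcal D(\theta h)=\mathcal D(h)+\frac1{2\pi}\int_{\mathbb T}|\theta'|\,|h|^2\,|d\lambda|,\qquad h\in H^2 .
\]
Apply it with $h=PO$. All terms are finite, and we get $\int|P|^2|O|^2(|\theta_1'|-|\theta_2'|)\,|d\lambda|=0$ for every $P$. Hence $|\theta_1'|=|\theta_2'|<\infty$ a.e.

At such a point $\lambda$, the Julia--Carath\'eodory theorem says that $\theta_i'$ has nontangential limit $\bar\lambda\theta_i(\lambda)|\theta_i'|(\lambda)$. So the holomorphic function $\theta_1'\theta_2-\theta_1\theta_2'$ has nontangential limit $0$ a.e. By the Luzin--Privalov uniqueness theorem \cite[Chapter III]{Ko}, it vanishes identically. Thus $\theta_1/\theta_2$ is a unimodular constant.
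\end{proof}

\begin{proposition}\label{rigid}
Let $a\ne d$, and let $M\subseteq\HH_a$ be any nonzero submodule. Every isometric module map $U:M\to\HH_a$ is multiplication by a unimodular constant.
\end{proposition}

\begin{proof}
It suffices to show that $g=Uf$ satisfies $|g|=|f|$ on $\B$ for each $f\in M$. For then $Uf$ is a constant multiple of $f$, and by linearity the constant is independent of $f$.

From \eqref{norm} one computes that, for $b>0$ and $h\in\HH_b$,
\[
\sum_{l=1}^d\|z_lh\|_b^2-\|h\|_b^2=\frac{d-b}{b}\,\|h\|_{b+1}^2 .
\]
So if $b\geq a$, $b\ne d$, and $U$ preserves $\|\cdot\|_b$, then $U$ also preserves $\|\cdot\|_{b+1}$.

\smallskip
\noindent\emph{Case I: $d-a$ is not a positive integer.} Then $U$ preserves $\|\cdot\|_b$ for some $b>d$. This is the norm of $L^2(\mu)$, where $\mu$ is a multiple of $(1-|z|^2)^{b-d-1}$ times volume measure. We finish by the Bergman space argument of \cite{Ri}. We have $\int|q|^2(|g|^2-|f|^2)\,d\mu=0$ for all polynomials $q$. Polarization and the Stone--Weierstrass theorem give $|g|=|f|$.

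\smallskip
\noindent\emph{Case II: $d-a$ is a positive integer.} Then $d\ge2$, and $U$ preserves both $\|\cdot\|_{d-1}$ and $\|\cdot\|_d$. Write $h^\zeta(\lambda)=h(\lambda\zeta)$ for $\zeta\in\Sp$. By \eqref{norm},
\[
\|h\|_d^2=\int\|h^\zeta\|_{H^2}^2\,d\sigma(\zeta),\qquad
\|h\|_{d-1}^2=\|h\|_d^2+\frac1{d-1}\int\mathcal D(h^\zeta)\,d\sigma(\zeta).
\]
For a polynomial $p$, define integrable, circle-invariant functions by
\[
u_p(\zeta)=\|(pg)^\zeta\|_{H^2}^2-\|(pf)^\zeta\|_{H^2}^2,\qquad
v_p(\zeta)=\mathcal D((pg)^\zeta)-\mathcal D((pf)^\zeta).
\]
If $q$ is homogeneous of degree $n$, then $(qpf)^\zeta=q(\zeta)\lambda^n(pf)^\zeta$. Since $U(qpf)=qpg$, we get
\[
\int|q|^2u_p\,d\sigma=0,\qquad\int|q|^2(v_p+nu_p)\,d\sigma=0 .
\]
By polarization, $u_p$ and $v_p$ annihilate $z^\alpha\bar z^{\alpha'}$ when $|\alpha|=|\alpha'|$. By circle invariance, they also do so when $|\alpha|\ne|\alpha'|$. Hence $u_p=v_p=0$ a.e.

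Discard one null set for all $p$ with coefficients in $\mathbb Q+i\mathbb Q$. For almost every $\zeta$, the slices $f^\zeta,g^\zeta$ then have finite Dirichlet integrals, and by continuity in the coefficients $u_p(\zeta)=v_p(\zeta)=0$ for all $p$. Every polynomial in one variable has the form $p^\zeta$. So Lemma \ref{dir} gives $|g^\zeta|=|f^\zeta|$ for almost every $\zeta$. By continuity, $|g|=|f|$ on $\B$.
\end{proof}

\begin{corollary}\label{irred}
For every $a>0$, a self-adjoint module map $A$ of a nonzero submodule $M\subseteq\HH_a$ into itself is a scalar.
\end{corollary}

\begin{proof}
If $a\ne d$, apply Proposition \ref{rigid} to $e^{itA}$ and differentiate at $t=0$. If $a=d$, then $A$ is multiplication by a holomorphic $\psi$, by Lemma \ref{boundary}(iii). Whenever the reproducing kernel of $M$ at $w$ is nonzero, it is an eigenvector of $A^*=A$ with eigenvalue $\overline{\psi(w)}$. So $\psi$ is real on a nonempty open set, and is constant.
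\end{proof}

\section{Proof of the main results}

Let $B^{(1)},B^{(2)}$ be the index sets attached to $\T^{(1)},\T^{(2)}$, and let $x_0,y_0$ be their elements of depth $0$. A module map $X:M_1(\T^{(1)})\to M_2(\T^{(2)})$ has matrix entries
\[
X_{yx}:M_1^{\dep_x}\to M_2^{\dep_y},\qquad x\in B^{(1)},\ y\in B^{(2)},
\]
which are module maps. When $M_1,M_2$ are nonzero and Hardy-generated, we write $r_{yx}$ for their symbols.

\begin{lemma}\label{dim}
Let $M_1,M_2$ be nonzero and Hardy-generated, and let $X$ have dense range.
\begin{enumerate}
\item[(i)] For each $y$ there is an $x$ with $r_{yx}\ne0$.
\item[(ii)] If $r_{yx}\ne0$ always implies $\dep_x\le\dep_y$, then for all $\gamma\in\N^d$,
\[
\dim L(M_1)\prod_l\g_l^{(1)}(\gamma_l)\ \ge\ \dim L(M_2)\prod_l\g_l^{(2)}(\gamma_l).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
If (i) failed for $y$, the range of $X$ would lie in the proper closed subspace on which $\pi_{\dep_y}$ kills the $y$th component.

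For (ii), let $\Pi_1$ apply $\pi_{\dep_x}$ to each component with $\dep_x\le\gamma$ and discard the other components. Define $\Pi_2$ likewise. By \eqref{count}, these are continuous surjections onto spaces whose dimensions are the two sides of the asserted inequality. Let $R$ be the finite matrix $(r_{yx})_{\dep_x,\dep_y\le\gamma}$. By hypothesis, $\Pi_2X=R\Pi_1$ on each summand, and hence everywhere. The map $\Pi_2X$ has dense range in a finite dimensional space, so it is onto. Therefore $R$ is onto.
\end{proof}

\begin{proof}[Proof of Theorem \ref{qs}]
(i) Suppose that $X$ has dense range. Proposition \ref{symbol}(i) verifies the hypothesis of Lemma \ref{dim}(ii). Taking $\gamma=n\epsilon_l$ gives $\g^{(1)}_l(n)\ge\g^{(2)}_l(n)$.

Conversely, suppose $\g^{(1)}\ge\g^{(2)}$. Whenever $B_l^{(2)}$ has a $t$th member, so does $B_l^{(1)}$, and the latter has no greater depth. Taking tensor products gives an injection $\iota:B^{(2)}\to B^{(1)}$ with $\dep_{\iota y}\le\dep_y$. Multiplication by $z^{\dep_y-\dep_{\iota y}}$ maps $M^{\dep_{\iota y}}$ onto a dense subspace of $M^{\dep_y}$. Normalize these maps to have norm $1$, take their direct sum, and extend by $0$ on the remaining summands.

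(ii) Let $X$ have dense range. Let $X'$ be a map with dense range in the opposite direction, with symbols $r'_{xy}$. By Lemma \ref{dim}(i), there are $x,y$ with $r_{y_0x}\ne0$ and $r'_{x_0y}\ne0$. Proposition \ref{symbol}(ii) gives $\dep_x+\dep_y\le0$, so $x=x_0$ and $y=y_0$. Thus
\begin{equation}\label{corner}
r_{y_0x_0}\ne0,\qquad r'_{x_0y_0}\ne0 .
\end{equation}
Now apply Proposition \ref{symbol}(ii) to an arbitrary entry $X_{yx}$ and to $X'_{x_0y_0}$. It shows that $r_{yx}\ne0$ implies $\dep_x\le\dep_y$. The symmetric statement holds for $X'$. Hence equality holds in Lemma \ref{dim}(ii) for every $\gamma$. The choice $\gamma=0$ gives $\dim L(M_1)=\dim L(M_2)$, and the choices $\gamma=n\epsilon_l$ then give $\g^{(1)}=\g^{(2)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{iso}]
Assume (ii). An isomorphism $M_1\to M_2$ carries $M_1^\beta$ onto $M_2^\beta$ for every $\beta$. Also, $\g^{(1)}=\g^{(2)}$ gives a depth-preserving bijection $B^{(1)}\to B^{(2)}$. So (i) holds.

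Conversely, let $U:M_1(\T^{(1)})\to M_2(\T^{(2)})$ be an isomorphism. Then $U_{yx}^*=(U^{-1})_{xy}$ is a module map. By Corollary \ref{irred}, both $U_{yx}^*U_{yx}$ and $U_{yx}U_{yx}^*$ are scalars. Hence every nonzero entry of $U$ is a multiple of an isomorphism.

\smallskip
\noindent\emph{Case I: $a=d$.} Then $d\ge2$, and all submodules are Hardy-generated. Theorem \ref{qs}(ii) gives $\g^{(1)}=\g^{(2)}$. By \eqref{corner} we have $U_{y_0x_0}\ne0$, so $M_1$ and $M_2$ are isomorphic.

\smallskip
\noindent\emph{Case II: $a\ne d$.} By Proposition \ref{rigid}, if $U_{yx}\ne0$, then $U_{yx}$ is a scalar and $M_1^{\dep_x}=M_2^{\dep_y}$. The column $x_0$ and the row $y_0$ are nonzero. So $M_1=M_2^\gamma$ and $M_2=M_1^\beta$ for some $\beta,\gamma$. The first identity in \eqref{lead} forces $\beta=\gamma=0$, and thus $M_1=M_2$.

By \eqref{lead} and \eqref{eigen}, the equality $M_1^{\dep_x}=M_1^{\dep_y}$ now forces $\dep_x=\dep_y$. Hence $U$ is the direct sum, over $\beta\in\N^d$, of finite unitary scalar matrices indexed by the elements of depth $\beta$. Such matrices are square, so \eqref{count} gives $\g^{(1)}=\g^{(2)}$.

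\smallskip
It remains to describe the isomorphisms $Y:M_1\to M_2$. For $a\ne d$, use Proposition \ref{rigid}. For $a=d$, apply Lemma \ref{boundary} to $Y$ and $Y^{-1}$. It shows that $\phi=Yf/f$ is independent of $0\neq f\in M_1$ and is unimodular a.e.\ on $\Sp$. Conversely, multiplication by such a $\phi$ preserves the Hardy norm.
\end{proof}

\begin{proof}[Proof of Corollary \ref{graded}]
Only necessity needs proof, and Theorem \ref{qs}(ii) gives $\g^{(1)}=\g^{(2)}$. By \eqref{corner}, there is a module map $Y:M_1\to M_2$ with symbol $r\ne0$.

Let $0\ne f\in M_1$ be homogeneous. By Lemma \ref{boundary}(ii), the lowest homogeneous part of $Yf$ is $rf$. It belongs to $M_2$, because $M_2$ is graded. Averaging $|Yf|\le\|Y\||f|$ over circles, as in Proposition \ref{symbol}, gives $|rf|\le\|Y\||f|$ on $\Sp$.

Write $r=p/q$ with $p,q$ coprime and homogeneous. Then $|p|\le\|Y\||q|$ on $\Sp$. If $q$ were nonconstant, then, since $d\ge2$, the polynomial $p$ would vanish on the whole zero set of $q$. By the Nullstellensatz this contradicts coprimality. So $r$ is a polynomial, of degree $\omega(M_2)-\omega(M_1)\ge0$. By symmetry this degree is $0$. Hence $f\in M_2$, so $M_1\subseteq M_2$. The reverse inclusion follows in the same way.
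\end{proof}

\section{A submodule that does not detect the trees}

Fix $a>d$, so that $\fa_k$ decreases to $0$. To prove Theorem \ref{sharp}, we embed a large direct sum into $\HH_a$ up to similarity. The embedding uses lacunary series, which Borichev \cite{Bo} used to construct invariant subspaces of large index in one variable.

\subsection{An embedding}

Ryll and Wojtaszczyk \cite{RW} proved that there are $\delta_0\in(0,1]$ and homogeneous polynomials $R_n$ of degree $n$, for $n\ge1$, such that $|R_n|\le1$ on $\Sp$ and $\|R_n\|_d^2\ge\delta_0$. Put $\delta=\delta_0/4$.

\begin{lemma}\label{RW}
For each $D\in\N$ there are families $\mathcal F_1,\dots,\mathcal F_J$ of homogeneous polynomials bounded by $1$ on $\Sp$, each containing members of arbitrarily large degree, such that
\[
\frac1J\sum_{j=1}^J\|h_jf\|_d^2\ge\delta\|f\|_d^2
\]
for all choices $h_j\in\mathcal F_j$ and all polynomials $f$ of degree at most $D$.
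\end{lemma}

\begin{proof}
Pass to a subsequence along which $|R_n|^2\to w$ weak-$*$ in $L^\infty(\sigma)$. Then $\int w\,d\sigma\ge\delta_0$. For a unitary matrix $\tau$, consider the form $Q_\tau(f)=\int|f|^2(w\circ\tau)\,d\sigma$ on the finite dimensional space of polynomials of degree at most $D$. It depends continuously on $\tau$, and its Haar average is $\|f\|_d^2\int w\,d\sigma$.

Approximating this average, we find $\tau_1,\dots,\tau_J$, with repetitions allowed, such that $\frac1J\sum_jQ_{\tau_j}(f)\ge2\delta\|f\|_d^2$. For all large $n$ in the subsequence, and all $j$ and $f$, we have $\|(R_n\circ\tau_j)f\|_d^2\ge Q_{\tau_j}(f)-\delta\|f\|_d^2$. Let $\mathcal F_j$ consist of these $R_n\circ\tau_j$.
\end{proof}

Write $P_Df=\sum_{k\le D}f_k$. Given integers $D_0<D_1<\cdots$, let $\K_i$ be the completion of the polynomials in the norm
\[
\|f\|_{(i)}^2=\sum_{s\ge i}4^{-s}\|P_{D_s}f\|_d^2 .
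\]
Multiplication by $z_l$ is contractive in this norm, so $\K_i$ is a Hilbert module. Moreover,
\begin{equation}\label{adjacent}
\|f\|_{(i+1)}^2\le\|f\|_{(i)}^2\le5\|f\|_{(i+1)}^2 .
\end{equation}

\begin{proposition}\label{embed}
Let $\Lambda$ be a set and let $\ell:\Lambda\to\N$ have finite fibres. For a suitable choice of $(D_s)$, there is a module map $\Gamma:\bigoplus_{\lambda\in\Lambda}\K_{\ell(\lambda)}\to\HH_a$ that is bounded below.
\end{proposition}

\begin{proof}
Put $\varepsilon=\sqrt{\delta/8}$, and choose $D_0$ with $\fa_{D_0}\le1/16$. We proceed in stages $s=0,1,\dots$. At stage $s$ the number $D_s$ is known, and Lemma \ref{RW} with $D=D_s$ supplies families $\mathcal F_1,\dots,\mathcal F_{J_s}$.

Stage $s$ has one step for each pair $(\lambda,j)$ with $\ell(\lambda)\le s$ and $1\le j\le J_s$. Number the steps of all stages consecutively by $\nu=1,2,\dots$. At step $\nu$, belonging to the pair $(\lambda_\nu,j)$, first choose $h_\nu\in\mathcal F_j$ of large degree $n_\nu$, and then choose a large integer $K_\nu\ge D_s$, so that
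\[
n_\nu>n_{\nu-1}+K_{\nu-1},\qquad
\fa_{n_\nu+D_s}\ge\tfrac12\fa_{n_\nu},\qquad
\fa_{K_\nu}^{1/2}\le\varepsilon^24^{-\nu}\fa_{n_\nu}.
\]
The first condition is omitted for $\nu=1$. Put
\[
u_\nu=(4^sJ_s\fa_{n_\nu})^{-1/2}h_\nu .
\]
End the stage by choosing $D_{s+1}>D_s$ larger than all the $K_\nu$ chosen so far, with $\fa_{D_{s+1}}\le16^{-s-2}$.

Let $(f^\lambda)$ be a finitely supported family of polynomials, and put $\rho^2=\sum_\lambda\|f^\lambda\|^2_{(\ell(\lambda))}$. We define $\Gamma((f^\lambda))=\sum_\nu u_\nu f^{\lambda_\nu}$, and we split each $f^{\lambda_\nu}$ at degree $K_\nu$.

\smallskip
\noindent\emph{The low degrees.} The polynomial $u_\nu P_{K_\nu}f^{\lambda_\nu}$ involves only degrees in $[n_\nu,n_\nu+K_\nu]$. These intervals are disjoint, so the polynomials are mutually orthogonal. For a step $\nu$ of stage $s$ and any polynomial $f$,
\[
\|u_\nu P_{K_\nu}f\|_a^2=\frac1{4^sJ_s}\sum_{k\le K_\nu}\frac{\fa_{n_\nu+k}}{\fa_{n_\nu}}\|h_\nu f_k\|_d^2 .
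\]
This lies between $\frac12(4^sJ_s)^{-1}\|h_\nu P_{D_s}f\|_d^2$ and $(4^sJ_s)^{-1}\|P_{D_{s+1}}f\|_d^2$. Sum first over $j$, using Lemma \ref{RW}, and then over $s$ and $\lambda$. We obtain
\begin{equation}\label{low}
\frac\delta2\,\rho^2\le\Big\|\sum_\nu u_\nu P_{K_\nu}f^{\lambda_\nu}\Big\|_a^2\le4\rho^2 .
\end{equation}

\noindent\emph{The high degrees.} Suppose that $k>D_i$, and choose $s>i$ with $D_{s-1}<k\le D_s$. The coefficient of $\|f_k\|_d^2$ in $\|f\|_{(i)}^2$ is at least $4^{-s}\ge\fa_{D_{s-1}}^{1/2}\ge\fa_k^{1/2}$. For $i=\ell(\lambda_\nu)$ we have $K_\nu\ge D_i$, and so
\[
\|u_\nu(f-P_{K_\nu}f)\|_a^2\le\frac1{\fa_{n_\nu}}\sum_{k>K_\nu}\fa_k\|f_k\|_d^2
\le\frac{\fa_{K_\nu}^{1/2}}{\fa_{n_\nu}}\|f\|_{(i)}^2\le\varepsilon^24^{-\nu}\|f\|_{(i)}^2 .
\]
Hence the norms of the high degree terms add up to at most $\varepsilon\rho$.

\smallskip
Together with \eqref{low}, this shows that the series defining $\Gamma$ converges and that
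\[
\varepsilon\rho\le\|\Gamma((f^\lambda))\|_a\le3\rho .
\]
Clearly $\Gamma$ commutes with multiplication by polynomials. It extends by continuity.
\end{proof}

\subsection{An absorbing submodule}

\begin{proof}[Proof of Theorem \ref{sharp}]
Apply Proposition \ref{embed} with
\[
\Lambda=\N^d\times\{1,2,\dots\},\qquad\ell(\beta,t)=|\beta|+\lfloor\log_2t\rfloor .
\]
Put $\K=\bigoplus_{(\beta,t)\in\Lambda}\K^\beta_{\ell(\beta,t)}$ and $M=\Gamma\K$. Then $M$ is a nonzero submodule of $\HH_a$ that is similar to $\K$. We write $\approx$ for similarity.

Fix $l$, and match the summands of $\K\oplus\K^{\epsilon_l}$ with those of $\K$ as follows.
\begin{itemize}
\item The summand $(\beta,t)$ of $\K$ goes to $(\beta,t)$ if $\beta_l=0$, and to $(\beta,2t)$ if $\beta_l\ge1$.
\item The summand $(\beta,t)$ of $\K^{\epsilon_l}$, which is $\K^{\beta+\epsilon_l}_{\ell(\beta,t)}$, goes to $(\beta+\epsilon_l,2t-1)$.
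\end{itemize}
This matching is bijective. It preserves upper indices and changes lower indices by at most $2$. By \eqref{adjacent}, the identity maps on polynomials give similarities between matched summands, with uniform bounds. Therefore $M\approx M\oplus M^{\epsilon_l}$.

A similarity respects the operation $M\mapsto M^\gamma$, so $M^\gamma\approx M^\gamma\oplus M^{\gamma+\epsilon_l}$. If $M\approx M\oplus M^\gamma$, it follows that
\[
M\approx M\oplus M^\gamma\oplus M^{\gamma+\epsilon_l}\approx M\oplus M^{\gamma+\epsilon_l}.
\]
By induction, $M\approx M\oplus M^\gamma$ for every $\gamma\ne0$. If $\T$ has finite joint branching index, then $M(\T)$ is the sum of $M$ and finitely many such modules $M^\gamma$. Hence $M(\T)\approx M$.

For general $\T$, note that direct sums of termwise similar modules are quasi-similar: one normalizes the similarities, or their inverses, and adds them. By \eqref{adjacent}, $\K_i^\beta\approx\K_0^\beta$ for all $i$ and $\beta$. So $M(\T)$ and $M$ are both quasi-similar to the direct sum in which each $\K_0^\beta$, $\beta\in\N^d$, occurs countably infinitely often.
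\end{proof}

For two different submodules, Theorem \ref{qs} recovers the generation sizes from quasi-similarity. Corollary \ref{graded} also recovers the submodule in the graded case. We have not settled the following.

\begin{problem}
Let $d\ge2$, and let $M_1,M_2$ be Hardy-generated. If $M_1(\T)$ and $M_2(\T)$ are quasi-similar, must $M_1$ and $M_2$ be quasi-similar?
\end{problem}

\appendix
\section{Similarity for a single tree is growth}

Proposition \ref{symbol}(i) fails for $d=1$, and so does Theorem \ref{qs}. The following result takes its place for the full modules. We write $\g^{(j)}$ for $\g_1^{(j)}$.

\begin{thmA}
Let $d=1$ and $a>0$.
\begin{enumerate}
\item[(i)] $\HH_{\mathfrak c_a}(\T^{(1)})$ and $\HH_{\mathfrak c_a}(\T^{(2)})$ are quasi-similar if and only if $\sup_n\g^{(1)}(n)=\sup_n\g^{(2)}(n)$. For $a=1$, this is also equivalent to isomorphism.
\item[(ii)] If $a\ne1$, they are similar if and only if there is a positive integer $C$ such that, for all $n\in\N$,
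\[
\g^{(1)}(n)\le\g^{(2)}(C(n+1))\quad\text{and}\quad\g^{(2)}(n)\le\g^{(1)}(C(n+1)).
\]
\end{enumerate}
\end{thmA}

\begin{proof}
Let $S,S'$ be the two shifts. Let $E=\ker S^*$ and $E'=\ker S'^*$, with orthonormal bases $B^{(1)}=(x_t)$ and $B^{(2)}=(y_t)$ listed by nondecreasing depth. By Lemma \ref{model}, the vectors $S^kx_t$ form an orthogonal basis, and
\begin{equation}\label{mom}
\|S^kx_t\|^2=\frac{\fa_{\dep_{x_t}+k}}{\fa_{\dep_{x_t}}}\asymp\Big(1+\frac{k}{\dep_{x_t}+1}\Big)^{1-a},
\end{equation}
with constants depending only on $a$. The same holds for $S'$. For a module map $X$, let $X_0:E\to E'$ be its compression.

(i) If $X$ has dense range, so does $X_0$. This gives necessity, since $\dim E=\sup_n\g^{(1)}(n)$ and likewise for $E'$. Conversely, \eqref{mom} shows that the modules $\HH_a^n$ are mutually similar, and isomorphic if $a=1$. Take direct sums.

(ii) The stated inequalities imply that the two lists have the same length, and that $\dep_{x_t}+1\asymp\dep_{y_t}+1$ uniformly in $t$. By \eqref{mom}, the map $S^kx_t\mapsto S'^ky_t$ then extends to a similarity.

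Conversely, let $X$ be a similarity. We first compare moments, as in \cite{GhKT}. The map $X$ carries the range of $S$ onto that of $S'$, so $X_0$ is invertible, with inverse $(X^{-1})_0$. For $u\in E$, the vector $S'^kX_0u$ is the orthogonal projection of $XS^ku$ onto $S'^kE'$. The analogous fact holds for $X^{-1}$. Hence
\[
\|S'^kX_0u\|\asymp\|S^ku\|\quad\text{uniformly in $k$ and $u$.}
\]
Suppose that $\g^{(1)}(n)>\g^{(2)}(N)$. Then some unit vector $u$ in the span of the $x_t$ of depth at most $n$ has $X_0u$ orthogonal to all the $y_t$ of depth at most $N$. By \eqref{mom}, $\|S'^NX_0u\|\asymp\|X_0u\|\asymp1$, and therefore $\|S^Nu\|\asymp1$.

On the other hand, \eqref{mom} shows that $\|S^Nu\|^2$ is at most a constant times $(1+\frac N{n+1})^{1-a}$ if $a>1$. It is at least a positive constant times this quantity if $a<1$. In both cases $N<C(n+1)$ for an integer $C$ independent of $n$ and $N$. Thus $\g^{(1)}(n)\le\g^{(2)}(C(n+1))$. The other inequality follows by symmetry, after enlarging $C$.
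\end{proof}

\end{document}
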